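# One Chernoff bound delivers the optimal rate of the UPS in high-dimensional variable selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y=X\beta+z$ be a linear model with more variables than samples, a Gaussian design with sparse correlations, and rare and weak signals. Ji and Jin (2012) showed that their Univariate Penalization Screening (UPS) attains the optimal rate for the Hamming distance, whether its tuning parameters are set ideally or estimated. We give a short, self-contained proof of both theorems.

The proof rests on one Chernoff bound, which averages over the noise and the unknown signals together. It shows that the components left by the screening are small. It also reduces the analysis of the cleaning step to three evaluations of one exponent. The argument allows a wider range of signal strengths than the original theorems, and it covers the region of exact recovery.

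## 1. Introduction

We study variable selection in the regression model
$$
Y=X\beta+z,\qquad z\sim N(0,I_n), \tag{1.1}
$$
where $X$ is an $n\times p$ matrix and $p>n$. Call $j$ a *signal* if $\beta_j\ne0$. When signals are rare and weak, some mistakes cannot be avoided, and a procedure is judged by how many it makes on average:
$$
\operatorname{Hamm}_p(\hat\beta)=\sum_{j=1}^pP\big(\operatorname{sgn}\hat\beta_j\ne\operatorname{sgn}\beta_j\big).
$$
Ji and Jin [4] introduced the UPS and proved that it is rate optimal for this loss. Our aim is a simpler proof of their result.

### 1.1. UPS

Write $\tilde Y=X'Y$ and $G=X'X$. The procedure of [4, Section 2.5] has tuning parameters $(t,\lambda,u)$ and two steps.

- *$U$-step.* Keep the indices in $\mathcal U=\{i:\tilde Y_i\ge t\}$, which are said to *survive*. Join two survivors $i\ne k$ when $|G_{ik}|\ge1/\log p$.
- *$P$-step.* For each connected component $\mathcal I$ of this graph, minimize
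$$
F(\mu)=\tfrac12\mu'G\mu-\mu'\tilde Y+\tfrac12\lambda^2\|\mu\|_0 \tag{1.2}
$$
over vectors $\mu\in\{0,u\}^p$ supported in $\mathcal I$. Ties are broken arbitrarily.

The estimator $\hat\beta^{\rm ups}$ is the sum of these minimizers. The functional (1.2) differs from the penalized likelihood in [4] by a term free of $\mu$.

### 1.2. Sparse signal model and random design

Fix $\vartheta\in(0,1)$, $r>\vartheta$ and $\theta\in(1-\vartheta,1)$, and put
$$
\varepsilon=p^{-\vartheta},\qquad \tau=\sqrt{2r\log p},\qquad n=p^\theta .
$$
The rows of $X$ are i.i.d. $N(0,\Omega/n)$, where $\Omega$ is an unknown correlation matrix. The coordinates of $\beta$ are i.i.d. Each is $0$ with probability $1-\varepsilon$, and is otherwise drawn from a distribution $\pi_p$. The arrays $X$, $\beta$ and $z$ are independent. (The range of $\theta$ is that of [4, Section 1.4]. The inequality is misprinted in the reverse direction in display (2.4) there.)

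Two constants appear throughout:
$$
\alpha=\frac\vartheta r\in(0,1),\qquad 
\rho=\frac{(\vartheta+r)^2}{4r}=\frac{r(1+\alpha)^2}{4}=\vartheta+(\sqrt r-\sqrt\rho)^2 . \tag{1.3}
$$

### 1.3. Optimality of the UPS

Theorems 2.1 and 2.2 of [4] bound the Hamming distance of the UPS by $p^{1-\rho+o(1)}$. We reprove them under the same numbers.

The difficulty lies in the $P$-step. A component may hold any mixture of false positives, false negatives and correctly found signals. Moreover, the $P$-step fits every signal at one height, so each signal of a different height biases its neighbors. Three observations deal with this.

- *The bias from a missed signal has the favorable sign*, by diagonal dominance. It can be dropped.
- *The bias from all other signals can be averaged out.* A signal is present with probability $\varepsilon$, and it multiplies the relevant exponential moment by at most $1/\varepsilon$. Together these signals cost a constant factor, so we never count them or locate them.
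- *Two or more errors are less costly to bound than one.* The Chernoff parameter $1/2$ handles all such patterns at once.

### 1.4. Connection to recent literature

The closest work is [4], whose proofs are in its supplement. The outline of our argument is theirs: approximation by a normal means model, sure screening, separability after screening (SAS), and comparison of the $P$-step solution with the truth. Lemmas 2.1, 2.3 and 2.4 are versions of their lemmas and are proved here afresh.

Ji and Zhao [5] adapt the proof in [4] to multiple testing. They rely on its lemmas, and they classify a component by its numbers of true and false positives and negatives. Our account of the original argument is based on the main text of [4] and on this adaptation. What we add is Lemma 2.2, its use for both SAS and the $P$-step, and a short treatment of the estimated tuning parameters. In the $P$-step only the errors are counted, and the three-term restriction on signal strengths in [4] is replaced by one weaker inequality.

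Graphlet screening [6] and CASE [7] are optimal for broader classes of designs, and [8] computes the Hamming errors of several other methods. These papers analyze different procedures.

Some of our tools are classical. The exponential method is Chernoff's [1]. A union bound over error vectors with entries in $\{0,\pm1\}$ is standard for maximum likelihood detection; see Forney [2] and Verdú [9]. The coloring argument used for Theorem 2.2 is that of Janson [3], who builds on a method of Hoeffding.

### 1.5. Contents

Section 2 states the lemmas and the two theorems. The Appendix contains all the proofs. No result of [4] is assumed.

As in [4, Definition 1.2], $L_p$ denotes a nonrandom factor of size $p^{o(1)}$, which may vary from line to line. An event is *negligible* if its probability is at most $L_pp^{-\rho}$. It is *very likely* if its complement has probability $O(p^{-M})$ for every fixed $M$. All bounds are for large $p$, and are uniform over the indices, sets and error vectors involved. Thus a union of $L_p$ negligible events is negligible. We write $b_i=1\{\beta_i\ne0\}$, and $\|\cdot\|$ is the Euclidean or spectral norm.

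## 2. UPS and upper bound for the Hamming distance

Fix $A>0$, $\gamma\in(0,1)$, $\omega_0\in(0,1/2)$ and $\eta\ge0$. We assume the following.

- **(C1)** For every $i$, we have $\sum_k|\Omega_{ik}|^\gamma\le A$, $\ \sum_{k>i}|\Omega_{ik}|\le\omega_0$ and $\sum_{k<i}|\Omega_{ik}|\le\omega_0$.
- **(C2)** The distribution $\pi_p$ is supported in $[\tau,(1+\eta)\tau]$, and $2\omega_0\eta\le\alpha$.
- **(C3)** Either $\Omega$ has no negative entries, or $r/\vartheta\le3+2\sqrt2$.

Conditions (C1) and (C3) are those of [4]. For (C2), that paper takes $\eta$ equal to
$$
\eta_0=\frac{\sqrt{\vartheta r}}{(\vartheta+r)\sqrt{1+2\omega_0}}\min\Big\{2\alpha,\ 1-\alpha,\ \sqrt{2(1-\omega_0)}-1+\alpha\Big\}.
$$
The first factor is at most $1/2$, so $0<\eta_0\le\alpha$ and (C2) holds.

Fix $0<q\le\rho$, and set $t=\sqrt{2q\log p}$. We allow $\lambda$ and $u$ to depend on the data in any way, provided that for some nonrandom sequence $\kappa_p\to0$,
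$$
\big\{|\lambda-\sqrt{2\vartheta\log p}|+|u-\tau|>\kappa_p\tau\big\}\quad\text{is negligible.} \tag{2.1}
$$

By (C1), the off-diagonal entries in a row of $\Omega$ have absolute sum at most $2\omega_0<1$. In particular $\|\Omega\|\le2$. Let $H$ be the nonrandom graph that joins $i\ne k$ when $|\Omega_{ik}|\ge1/(2\log p)$. Its degrees are at most $2\log p$. The small entries of any row satisfy
$$
\sum_k|\Omega_{ik}|\,1\{|\Omega_{ik}|\le2/\log p\}\le\delta_p:=A(2/\log p)^{1-\gamma}\to0. \tag{2.2}
$$

### 2.1. Normal means and a Chernoff bound

The first lemma replaces the random design by a normal means model.

**Lemma 2.1.** *The vector $W=\sqrt n\,X'z/\|z\|$ is $N(0,\Omega)$ and independent of $\beta$. The event $\mathcal A$ on which*
$$
\max_{i,k}|G_{ik}-\Omega_{ik}|\le\frac1{2\log p},\qquad
\|\tilde Y-\Omega\beta-W\|_\infty\le1,\qquad
\big|\|b\|_1-p\varepsilon\big|\le\frac{p\varepsilon}{\log p}
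$$
*is very likely.*

The second lemma is our main tool. It says that a small enough bias from the signals changes the Gaussian tail bound only by a constant factor.

**Lemma 2.2 (Chernoff bound).** *Let $v\in\mathbb R^p$, $a\in[0,\infty)^p$, $y\in\mathbb R$ and $s>0$ be nonrandom, with $2s\|a\|_\infty\le\alpha$. Then*
$$
P\big(v'W+\tau a'b\ge\tau y\big)\le e^{2s\|a\|_1/\alpha}\;p^{-r(2sy-s^2v'\Omega v)} .
$$

### 2.2. The sure screening and SAS properties of the $U$-step

The $U$-step rarely loses a given signal, and it rarely keeps all of a given large set.

**Lemma 2.3 (Sure screening).** *For each $i$, the event $\{\beta_i\ne0,\ i\notin\mathcal U\}$ is negligible.*

**Lemma 2.4 (SAS).** *There is an integer $K$, not depending on $p$, such that $\{T\subset\mathcal U\}$ is negligible for every nonrandom set $T$ of $K$ indices.*

### 2.3. Reduction to a small-size problem

Fix $j$, and let $B$ be the ball of radius $K$ around $j$ in $H$. It has at most $(1+2\log p)^K=L_p$ nodes. Let $\mathcal A_j$ be the event on which

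- $\mathcal A$ occurs and the event in (2.1) does not;
- every signal in $B$ survives;
- fewer than $K$ nodes of $B$ survive.

The ball has at most $|B|^K=L_p$ subsets of size $K$. So by Lemmas 2.1, 2.3 and 2.4, the complement of $\mathcal A_j$ is negligible.

An *error pattern* is a nonzero vector $\Delta\in\{0,\pm1\}^p$ with fewer than $K$ nonzero entries, all in $B$. An entry $+1$ stands for a false positive, and an entry $-1$ for a false negative. Let $k_+$ and $k_-$ be the numbers of such entries, and put
$$
Q=\Delta'\Omega\Delta,\qquad a_i=\eta\,|(\Omega\Delta)_i|\,1\{\Delta_i=0\}.
$$

**Lemma 2.5.** *There is a nonrandom sequence $\zeta_p\to0$ with the following property. If $\mathcal A_j$ occurs and $\operatorname{sgn}\hat\beta^{\rm ups}_j\ne\operatorname{sgn}\beta_j$, then for some error pattern $\Delta$ the event*
$$
E_\Delta=\{b_i=1\text{ whenever }\Delta_i=-1\}\cap\Big\{\Delta'W+\tau a'b\ge\tau\Big(\frac{Q+\alpha(k_+-k_-)}2-\zeta_p\Big)\Big\}
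$$
*occurs.*

### 2.4. $P$-step

The event $E_\Delta$ refers neither to the screening nor to the random component, so Lemma 2.2 applies to it directly.

**Lemma 2.6.** *For every error pattern $\Delta$, the event $E_\Delta$ is negligible.*

### 2.5. Upper bound

A union bound over the error patterns gives the main result.

**Theorem 2.1.** *Assume the model of Section 1.2 and (C1)–(C3), and fix $0<q\le\rho$. Run the UPS with*
$$
t=\sqrt{2q\log p},\qquad\lambda=\sqrt{2\vartheta\log p},\qquad u=\tau .
$$
*Then*
$$
\operatorname{Hamm}_p(\hat\beta^{\rm ups})\le L_p\,p^{1-\rho}=L_p\,p^{1-\vartheta}\,p^{-(r-\vartheta)^2/(4r)} .
$$
*The same bound holds for any $(\lambda,u)$ satisfying (2.1).*

### 2.6. Tuning parameters of the UPS

The estimates proposed in [4] are
$$
\hat\lambda=\sqrt{2\log(p/|\mathcal U|)},\qquad \hat u=\frac1{|\mathcal U|}\sum_{i\in\mathcal U}\tilde Y_i .
$$
If $\mathcal U$ is empty, we set $\hat\lambda=\hat u=0$, and the UPS returns $0$.

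**Theorem 2.2.** *Assume the model of Section 1.2 and (C1)–(C3). Suppose that the mean of $\pi_p$ is at most $(1+o(1))\tau$, and that $|\Omega_{ik}|\le\delta_0$ for a constant $\delta_0$ and all $i\ne k$. Fix $q$ with $\max\{\delta_0^2r,\vartheta\}<q\le\rho$. Then the UPS with parameters $(\sqrt{2q\log p},\hat\lambda,\hat u)$ satisfies $\operatorname{Hamm}_p(\hat\beta^{\rm ups})\le L_p\,p^{1-\rho}$.*

The hypothesis in [4] is $(1+\eta_0)^2r\max_{i\ne k}\Omega_{ik}^2<q$. It implies ours with $\delta_0=\sqrt{q/r}/(1+\eta_0)$.

### 2.7. Discussions

Ji and Jin state their theorems for $r<(1+\sqrt{1-\vartheta})^2$. We do not need this restriction. Above that curve $\rho>1$, and the theorems give exact recovery with probability tending to one.

The exponent cannot be improved [4, Theorem 1.1]. For completeness, here is the reason in the present model. Let $\pi_p$ be the point mass at $\tau$, and reveal $X$ and every coordinate of $\beta$ except $\beta_j$. A sufficient statistic for $\beta_j$ is then one observation from $N(\beta_j\sqrt{G_{jj}},1)$. With $\phi$ the standard normal density, any rule errs with conditional probability at least
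$$
\int\min\big\{(1-\varepsilon)\phi(y),\ \varepsilon\,\phi(y-\tau\sqrt{G_{jj}})\big\}\,dy .
$$
By Lemma 2.1, it is very likely that $G_{jj}=1+o(1)$. By (1.3), both terms in the minimum then equal $p^{-\rho+o(1)}$ for $|y-\sqrt{2\rho\log p}|\le1$. So every procedure has Hamming distance at least $p^{1-\rho-o(1)}$.

## Appendix: Proofs

Besides the Gaussian tail bound, we use two textbook inequalities [10, Chapter 2]. Both hold for $0\le y\le1$, with a universal constant $c>0$.

- If $N$ is binomial, then $P(|N-EN|>y\,EN)\le2e^{-cy^2EN}$.
- (Bernstein.) If $(\xi_l,\xi_l^*)$, $1\le l\le n$, are i.i.d. centered Gaussian pairs with variances at most $1$, then $P(|n^{-1}\sum_l\xi_l\xi_l^*-E\xi_1\xi_1^*|>y)\le2e^{-cny^2}$.

### A.1. Proof of Lemma 2.1

Given $(z,\beta)$, the vector $W$ is $N(0,\Omega)$, which proves the first claim. The bound on $\|b\|_1$ is the binomial inequality, and it implies $\|\beta\|^2\le L_pp^{1-\vartheta}$.

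Put $y=\log p/\sqrt n$. For nonrandom $v$ and $w$, Bernstein's inequality gives
$$
|v'(G-\Omega)w|\le2y\|v\|\|w\|
$$
outside an event of probability $2e^{-c\log^2p}$. Apply this to the pairs $(e_i,e_k)$ and, conditionally on $\beta$, to the pairs $(e_i,\beta)$. It is also very likely that $|\|z\|/\sqrt n-1|\le y$ and $\|W\|_\infty\le\log p$. On these events $\max|G_{ik}-\Omega_{ik}|\le2y$, and
$$
\tilde Y-\Omega\beta-W=(G-\Omega)\beta+(\|z\|/\sqrt n-1)W
$$
has entries of size at most $L_pp^{(1-\vartheta-\theta)/2}$. This tends to $0$ because $\theta>1-\vartheta$. ∎

### A.2. Proof of Lemma 2.2

Put $c_i=2sa_i/\alpha\in[0,1]$, so that $e^{s\tau^2a_i}=\varepsilon^{-c_i}$. By convexity, $\varepsilon^{-c_i}-1\le c_i(\varepsilon^{-1}-1)$. Hence
$$
Ee^{s\tau^2a_ib_i}=1+\varepsilon(\varepsilon^{-c_i}-1)\le1+c_i\le e^{c_i}.
$$
The variables $W,b_1,\dots,b_p$ are independent. Markov's inequality for $\exp\{s\tau(v'W+\tau a'b)\}$ therefore bounds the probability by
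$$
\exp\Big\{-s\tau^2y+\tfrac12s^2\tau^2v'\Omega v+\sum_ic_i\Big\}.
$$
Now substitute $\tau^2=2r\log p$. ∎

### A.3. Proof of Lemma 2.3

If $r/\vartheta\le3+2\sqrt2$, then $\rho\le2\vartheta$. In that case we may discard the event that $i$ and one of its $H$-neighbors are both signals, since its probability is at most $2\varepsilon^2\log p$. By (C3), it remains to consider a signal $i$ when either $\Omega$ has no negative entries or $i$ has no signal among its neighbors.

In both situations $(\Omega\beta)_i\ge\tau-o(\tau)$, using (2.2) in the second. On $\mathcal A$, the event $i\notin\mathcal U$ then forces $-W_i\ge\tau-t-o(\tau)$. Since $W_i$ is independent of $\beta_i$ and $q\le\rho<r$, the probability is at most
$$
L_p\,p^{-\vartheta-(\sqrt r-\sqrt q)^2}\le L_p\,p^{-\rho},
$$
by (1.3). ∎

### A.4. Proof of Lemma 2.4

Put $\sigma=t/\tau=\sqrt{q/r}$. Let $v$ be the indicator vector of $T$, and take $a_i=(1+\eta)|(\Omega v)_i|$. Then
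$$
\|a\|_\infty\le2(1+\eta),\qquad\|a\|_1\le2(1+\eta)K,\qquad v'\Omega v\le2K .
$$
On $\mathcal A\cap\{T\subset\mathcal U\}$ we have
$$
v'W+\tau a'b\ge v'(W+\Omega\beta)\ge K(t-1)\ge\tau K\sigma/2 .
$$
Apply Lemma 2.2 with $s=\min\{\alpha/(4+4\eta),\ \sigma/4\}$. The probability is $O(p^{-rs\sigma K/2})$. Since $s$ does not depend on $K$, any $K\ge2\rho/(rs\sigma)$ will do. ∎

### A.5. Proof of Lemma 2.5

Work on $\mathcal A_j$. If $j\notin\mathcal U$, then $\beta_j=\hat\beta_j^{\rm ups}=0$ and there is no error. So $j$ lies in a component $\mathcal I$.

On $\mathcal A$, every edge used by the UPS is an edge of $H$. If $|\mathcal I|\ge K$, a connected subset of $K$ nodes containing $j$ would give $K$ survivors in $B$. Hence $|\mathcal I|<K$, and $B$ contains $\mathcal I$ together with all its $H$-neighbors.

Let $i\in\mathcal I$, and let $k\notin\mathcal I$ be a signal. We claim that $|\Omega_{ik}|\le2/\log p$. This is clear if $k$ is not an $H$-neighbor of $i$. If it is, then $k$ lies in $B$ and survives, so $|G_{ik}|<1/\log p$ by the maximality of $\mathcal I$, and the claim follows on $\mathcal A$.

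Let $b^{\mathcal I}$ agree with $b$ on $\mathcal I$ and vanish elsewhere. The claim and (2.2) give $(Gb^{\mathcal I})_i=(\Omega b)_i+o(1)$ for $i\in\mathcal I$. With $h=\beta-\tau b$, it follows that
$$
(\tilde Y-uGb^{\mathcal I})_i=W_i+(\Omega h)_i+o(\tau),\qquad i\in\mathcal I. \tag{A.1}
$$

Write the minimizer on $\mathcal I$ as $u(b^{\mathcal I}+\Delta)$. An error at $j$ makes $\Delta$ an error pattern. Moreover, $b_i=1$ where $\Delta_i=-1$, and $b_i=0$ where $\Delta_i=1$. Expanding $F(ub^{\mathcal I}+u\Delta)\le F(ub^{\mathcal I})$ and dividing by $u$ gives
$$
\Delta'(\tilde Y-uGb^{\mathcal I})\ge\frac u2\Delta'G\Delta+\frac{\lambda^2}{2u}(k_+-k_-).
$$
Here $u=\tau+o(\tau)$, $\ \lambda^2/u=\alpha\tau+o(\tau)$ and $\Delta'G\Delta=Q+o(1)$. So by (A.1),
$$
\Delta'W+\sum_i(\Omega\Delta)_ih_i\ge\frac\tau2\big(Q+\alpha(k_+-k_-)\big)-o(\tau). \tag{A.2}
$$
All the remainders have nonrandom bounds, which define $\zeta_p$.

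Finally, $0\le h_i\le\eta\tau b_i$ for every $i$. If $\Delta_i=1$, then $h_i=0$. If $\Delta_i=-1$, then $(\Omega\Delta)_i\le-1+2\omega_0<0$. So the sum in (A.2) is at most $\tau a'b$, and $E_\Delta$ occurs. ∎

### A.6. Proof of Lemma 2.6

Since $a$ vanishes on the support of $\Delta$, the two events defining $E_\Delta$ are independent. The first has probability $p^{-\vartheta k_-}$. Apply Lemma 2.2 to the second, noting that $\|a\|_1\le2\eta K$. Whenever $0<s<1$ and $2s\|a\|_\infty\le\alpha$, we obtain
$$
P(E_\Delta)\le L_p\,p^{-\psi(s)},\qquad \psi(s)=rs(1-s)Q+\vartheta\big(sk_++(1-s)k_-\big). \tag{A.3}
$$

Let $k=k_++k_-$. Then $Q=k+2\sum_i\Delta_i\sum_{l>i}\Omega_{il}\Delta_l$. Each inner sum is at most $\omega_0$ in absolute value, and it vanishes when $i$ is the last index in the support of $\Delta$. Thus
$$
Q\ge k-2\omega_0(k-1)\ge1,
$$
with $Q=1$ when $k=1$. Choose $s$ as follows.

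| Pattern | Bound on $\max_i a_i$ | $s$ | $\psi(s)$ |
|---|---|---|---|
| one false positive | $\omega_0\eta$ | $(1+\alpha)/2$ | $rs(1-s+\alpha)=\rho$ |
| one false negative | $\omega_0\eta$ | $(1-\alpha)/2$ | $r(1-s)(s+\alpha)=\rho$ |
| $k\ge2$ | $2\omega_0\eta$ | $1/2$ | $rQ/4+\vartheta k/2\ge r/4+\vartheta>\rho$ |

In each row, $2s\|a\|_\infty\le2\omega_0\eta\le\alpha$ by (C2), so (A.3) applies. ∎

### A.7. Proof of Theorem 2.1

There are at most $(2|B|+1)^K=L_p$ error patterns. By Lemmas 2.5 and 2.6,
$$
P\big(\operatorname{sgn}\hat\beta_j^{\rm ups}\ne\operatorname{sgn}\beta_j\big)\le P(\mathcal A_j^c)+\sum_\Delta P(E_\Delta)\le L_p\,p^{-\rho}.
$$
Sum over $j$. ∎

### A.8. Proof of Theorem 2.2

By Theorem 2.1, it suffices to verify (2.1) for $(\hat\lambda,\hat u)$. Put $\sigma=\sqrt{q/r}$, and fix any $\kappa>0$ so small that
$$
\max\{\delta_0,\sqrt\alpha\}+2\kappa<\sigma<1-2\kappa .
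$$

*Removing the weak correlations.* Obtain $\Omega^H$ from $\Omega$ by setting to zero the off-diagonal entries that are not edges of $H$. By (2.2), $\|\Omega-\Omega^H\|\le\delta_p$. So we may draw $W^*\sim N(0,\delta_pI+\Omega^H-\Omega)$, independently of everything else. Put
$$
V=W+W^*\sim N(0,\Omega^H+\delta_pI),\qquad Z=\Omega^H\beta+V .
$$
Each $W_i^*$ has variance $\delta_p$, so $\|W^*\|_\infty\le\delta_p^{1/4}\tau$ is very likely. By Lemma 2.1 and (2.2), it is then very likely that $\|\tilde Y-Z\|_\infty=o(\tau)$.

*A given index is rarely bad.* Call $i$ *bad* if either $b_i=0$ and $Z_i\ge(\sigma-\kappa)\tau$, or $b_i=1$ and $|Z_i-\tau|\ge\kappa\tau$. Let $D_i$ consist of $i$ and its $H$-neighbors. The vector $h=\beta-\tau b$ is nonnegative, and $Eh_k=o(\varepsilon\tau)$ by the assumption on the mean of $\pi_p$. Each of the following events has probability $o(\varepsilon)$:

- $D_i$ contains two or more signals. The probability is at most $L_p\varepsilon^2$.
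- $|(\Omega^Hh)_i|\ge\kappa\tau/2$. This follows from Markov's inequality.
- $D_i$ contains a signal and $|V_i|\ge\kappa\tau/2$. The probability is at most $L_p\varepsilon p^{-r\kappa^2/4}$.
- $V_i\ge(\sigma-\kappa)\tau$. The probability is at most $L_pp^{-r(\sigma-\kappa)^2}$, and $r(\sigma-\kappa)^2>\vartheta$.

Outside these events $i$ is not bad. Indeed, if $D_i$ has no signal, then $Z_i=V_i<(\sigma-\kappa)\tau$. If it has exactly one signal $k$, then $|Z_i-\tau\Omega_{ik}|<\kappa\tau$. This settles the case $k=i$, and for $k\ne i$ it gives $Z_i<(\delta_0+\kappa)\tau<(\sigma-\kappa)\tau$. Hence the number $N$ of bad indices has $EN=o(p\varepsilon)$.

*Few indices are bad.* Greedy coloring splits the indices into $m\le(1+2\log p)^2$ classes, in each of which all $H$-distances are at least $3$. Within a class, the sets $D_i$ are disjoint and the $V_i$ are independent. So the number $N_l$ of bad indices in class $l$ is a sum of independent indicators, and $Ee^{N_l}\le e^{2EN_l}$. Hölder's inequality gives
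$$
Ee^{N/m}\le\prod_l(Ee^{N_l})^{1/m}\le e^{2EN/m},
$$
and therefore
$$
P\big(N\ge2EN+p\varepsilon/\log p\big)\le e^{-p\varepsilon/(m\log p)} .
$$
Thus $N=o(p\varepsilon)$ is very likely.

*Conclusion.* On these very likely events and $\mathcal A$, an index that is not bad survives exactly when it is a signal. In that case $|\tilde Y_i-\tau|\le(\kappa+o(1))\tau$. It follows that $|\mathcal U|=(1+o(1))p\varepsilon$, and so $\hat\lambda^2=2\vartheta\log p+o(1)$.

Also $\|\Omega\beta\|_\infty\le2(1+\eta)\tau$. By Lemma 2.1 and the Gaussian tail bound, there is a constant $C$ with $P(\|\tilde Y\|_\infty>C\tau)=o(p^{-\rho})$. Outside that event the bad indices contribute $o(\tau)$ to the average $\hat u$, so $|\hat u-\tau|\le(\kappa+o(1))\tau$.

We have shown that, for every small fixed $\kappa$ and all large $p$,
$$
P\big(|\hat\lambda-\sqrt{2\vartheta\log p}|+|\hat u-\tau|>2\kappa\tau\big)\le p^{-\rho}.
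$$
Letting $\kappa$ decrease to $0$ slowly enough with $p$ gives (2.1). ∎
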